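# The lifetime of a circular vortex in an unbounded layer of rotating shallow water

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ford predicted from a WKB calculation that a circular patch of potential vorticity in rotating shallow water is always unstable, through the emission of gravity waves. We prove this for every patch of positive potential vorticity. As the Rossby number $R$ tends to zero, we determine which wavenumbers are unstable and compute the largest growth rate $\Gamma$ with relative error $o(1)$. We find
$$R\log(1/\Gamma)=2\log(1/R)+\log\log(1/R)+\text{const}+o(1),$$
so $\Gamma$ is smaller than every exponential $e^{-B/R}$. We also obtain smooth vortices, with monotone potential vorticity and arbitrarily small Rossby number, that are nonlinearly unstable.

## 1. Introduction and outline

Large vortices in the atmosphere and the oceans are close to geostrophic balance. How quickly balanced motion gives way to inertia-gravity waves is a basic question of geophysical fluid dynamics; see [11, 12] and the references there. We study it for a circular vortex in an inviscid, rotating layer of shallow water that fills the plane. In the quasi-geostrophic approximation such a vortex is stable whenever its potential vorticity is monotone [3]. The shallow water analogue of this result, Ripa's criterion [9], cannot be satisfied by a vortex in the whole plane [8, §5 and Appendix].

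Ford [4] argued by the WKB method that a vortex with a single jump in potential vorticity is always unstable. A short Rossby wave on its edge grows by feeding a gravity wave far outside. Broadbent and Moore [1] had found this mechanism for the Rankine vortex in a compressible gas. Approximate growth rates of individual modes appear in [4] and, for a reduced model, in [8]. For smooth profiles the emission competes with damping in a critical layer [10].

To our knowledge, the results for the shallow water vortex have been formal or numerical, and the largest growth rate $\Gamma$ at small Rossby number $R$ has not been determined. Calculations for other flows [11, 12] lead one to expect
$$\Gamma\approx A\exp(-B/R).$$

*In this article we prove the instability, count the unstable modes, and calculate $\Gamma$. It is not of the expected form.*

We take the Coriolis parameter, the deformation radius and the depth at infinity equal to one. The equations for the velocity $\mathbf u$ and the depth $h$ are
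$$\partial_t\mathbf u+(\mathbf u\cdot\nabla)\mathbf u+\mathbf u^\perp+\nabla h=0,\qquad \partial_th+\operatorname{div}(h\mathbf u)=0,\qquad \mathbf x\in\mathbb R^2. \tag{1.1}$$
A *circular vortex* is a steady solution $\mathbf u=\mathbf U=\Omega(r)\mathbf x^\perp$, $h=H(r)$. It satisfies
$$H'=r\Omega(1+\Omega),\qquad QH=1+2\Omega+r\Omega',\qquad (\Omega,H)\to(0,1)\ \text{ as } r\to\infty. \tag{1.2}$$
The first equation is the radial force balance, and the second defines the potential vorticity $Q$. A *patch* has
$$Q=1+\epsilon\quad(r<a),\qquad Q=1\quad(r>a),\qquad a>0,\quad \epsilon>-1,\quad\epsilon\ne0. \tag{1.3}$$
It is a cyclone if $\epsilon>0$ and an anticyclone if $\epsilon<0$.

By Lemma 14, each pair $(a,\epsilon)$ determines one vortex with $1+2\Omega>0$. Its angular velocity has the sign of $\epsilon$ and is largest in modulus at $r=a$. We write $\Omega_a=\Omega(a)$ and $H_a=H(a)$, and define the Rossby number by
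$$R=|\Omega_a|.$$
The vortex is *subsonic* if $r^2\Omega^2<H$ everywhere. This holds when $|\epsilon|$ is small.

Linearize (1.1) and consider perturbations $e^{i(m\theta-\omega t)}(u_r\mathbf e_r+u_\theta\mathbf e_\theta,\,h)$. With $\sigma(r)=\omega-m\Omega(r)$ we obtain:

**The Normal Mode Problem**
$$\begin{aligned}-i\sigma u_r-(1+2\Omega)u_\theta+h'&=0,\\ -i\sigma u_\theta+QHu_r+imh/r&=0,\\ -i\sigma h+(rHu_r)'/r+imHu_\theta/r&=0.\end{aligned} \tag{1.4}$$

A *growing mode* is a nonzero distributional solution in $L^2(\mathbb R^2)$ with $\operatorname{Im}\omega>0$. By complex conjugation it suffices to consider $m\ge0$. We count modes up to scalar multiples, and we let $\Gamma$ be the supremum of $\operatorname{Im}\omega$ over all growing modes.

**Theorem 1.** *Every patch has, for each sufficiently large $m$, a growing mode with frequency*
$$\omega_m=m\Omega_a-\tfrac12\epsilon H_a+O(m^{-1/2}).$$
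*A subsonic patch has at most one growing mode for each $m$.*

The main result describes all the growing modes at small Rossby number. Below, $I_n$ and $K_n$ are the modified Bessel functions.

**Theorem 2.** *Fix $a>0$ and let $\alpha=I_1(a)K_1(a)$. As $\epsilon\to0$ we have $R=\alpha|\epsilon|+O(\epsilon^2)$, and the following hold.*

*(a) There is an integer $m_*=1/R+O(1)$ such that there is no growing mode for $0\le m<m_*$ and exactly one for each $m\ge m_*$.*

*(b) Let $y$ be the positive root of $2y-\log(1+y)=2\log\frac{2}{eaR}$. Then*
$$\Gamma=(1+o(1))\,\frac{|\epsilon|}{4}\,(4y)^{-\operatorname{sgn}\epsilon}\,\exp\Big(-\frac{2\sqrt{y(1+y)}}{R}-\frac{1+y}{\alpha}\Big). \tag{1.5}$$
*The supremum is attained at a wavenumber with $mR=1+\frac{1+o(1)}{2\log(1/R)}$. In particular,*
$$R\log\frac1\Gamma=2\log\frac1R+\log\log\frac1R+2\log\frac2a-1+o(1). \tag{1.6}$$

The logarithm has a simple origin. A wave radiates only if $|\omega|>1$, which forces $m\gtrsim1/R$. It then decays like $r^{-m}$ out to a radius of order at least $1/R$. Formula (1.5) also shows that, at equal $a$ and $R$, the growth rate of an anticyclone exceeds that of a cyclone by a factor asymptotic to $16\log^2(1/R)$.

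The instability does not depend on the discontinuity of $Q$, and it persists in the nonlinear equations.

**Theorem 3.** *Suppose a patch has a growing mode with wavenumber $m\ge2$ and frequency $\omega$, and let $\kappa>0$. There is a monotone $C^\infty$ potential vorticity, equal to (1.3) for $|r-a|\ge\kappa$, whose vortex has a growing mode with wavenumber $m$ and frequency within $\kappa$ of $\omega$.*

*This vortex is nonlinearly unstable. There is $\eta>0$ such that, for every $s$, smooth solutions of (1.1) starting arbitrarily close to it in $H^s$ develop a non-axisymmetric part of $L^2$ norm at least $\eta$. These solutions are invariant under rotation by $2\pi/m$.*

We do not treat $\epsilon\le-1$, and we do not estimate how thin the edge in Theorem 3 must be.

## 2. Proof of Theorems 1 and 2: the dispersion relation

Put $X=-irHu_r$ and $Y=ru_\theta$. Then (1.4) reads
$$mh=\sigma Y-QX,\qquad X'=\sigma rh-\frac{mH}{r}Y,\qquad h'=-\frac{\sigma}{rH}X+\frac{1+2\Omega}{r}Y. \tag{2.1}$$
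Let $\Phi=(1+2\Omega)QH>0$. If $m=0$, then (2.1) gives $(X'/r)'=(\Phi-\omega^2)X/(rH)$. A growing mode would have $h\in H^1$ and $\operatorname{div}(H\mathbf u)\in L^2$, so we may multiply by $\bar X$ and integrate by parts. This gives $\omega^2>0$, a contradiction. From now on $m\ge1$.

Where $Q$ is constant, differentiate the first equation of (2.1) and use (1.2). For $\sigma\neq0$, the third equation is then equivalent to
$$Y'=-\frac{m}{rH}X+rQh. \tag{2.2}$$
By (2.1), $X$ and $h$ are continuous. Writing $[\,\cdot\,]$ for the jump at $r=a$ and $\sigma_a=\omega-m\Omega_a$, we get
$$[X]=0,\qquad \sigma_a[Y]=-\epsilon X(a). \tag{2.3}$$

Introduce
$$\Psi=(p,q)=\big(X/\sqrt H+\sqrt H\,Y,\ X/\sqrt H-\sqrt H\,Y\big),\qquad A_\pm=\sigma/\sqrt H\pm Q\sqrt H .$$
On each side of $a$, the equations for $X'$ and $Y'$ become the traceless system
$$\Psi'=\frac mr\begin{pmatrix}-1&0\\0&1\end{pmatrix}\Psi+W\Psi,\qquad W=-\frac{H'}{2H}\begin{pmatrix}0&1\\1&0\end{pmatrix}+\frac r{2m}\begin{pmatrix}A_+A_-&-A_+^2\\A_-^2&-A_+A_-\end{pmatrix}. \tag{2.4}$$
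It is regular for all $\omega$, including real $\omega$.

**Notation.** Constants $C$ and $c$, and those implied by $O(\cdot)$, may depend on $a$. They may depend on $\epsilon$ only when $\epsilon$ is fixed, and on $m$ only when $m$ is fixed. We write $\mathcal H_n$ for the Hankel function $H^{(1)}_n$. For $\operatorname{Im}\omega\ge0$ we set $k=\sqrt{\omega^2-1}$, with $0\le\arg k\le\pi$ and $k\sim\omega$ at infinity.

From (2.4),
$$\|W\|\le C\big(|H'|+r(1+|\sigma|^2)/m\big). \tag{2.5}$$
The next lemma is proved in §8.3.

**Lemma 4.** *System (2.4) has a solution $\Psi^-$ on $(0,a]$, entire in $\omega$ and real for real $\omega$. It has a solution $\Psi^+$ on $[a,\infty)$, holomorphic for $\operatorname{Im}\omega>0$ and continuous for $\operatorname{Im}\omega\ge0$, except at $\omega=\pm1$ when $m=1$. They have the following properties.*

*(i) For $\operatorname{Im}\omega>0$, $\Psi^-=O(r^m)$ and $\Psi^+$ decays exponentially. They span the solutions that give $L^2$ fields near $0$ and near $\infty$, respectively.*

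*(ii) For real $\omega$, $\operatorname{Im}(\overline{X^+}Y^+)$ vanishes if $|\omega|\le1$. If $|\omega|>1$, it equals*
$$\frac{2m\operatorname{sgn}\omega}{\pi(\omega+1)^2a^2|\mathcal H_{m+1}(ka)|^2}.$$

*(iii) If $|\epsilon|$ is small, $2\le m\le4/R$ and $|\omega|\le6$, then*
$$\Psi^+(a)=(1,0)+O(R+1/m),\qquad \Psi^-(a)=(0,1)+O(R+1/m).$$

*(iv) For fixed $m$, $\Psi^\pm(a)$ converge uniformly in $|\omega|\le\frac12$, $\operatorname{Im}\omega\ge0$, as $\epsilon\to0$. In the limit, at $\omega=0$, both $q^+/p^+$ and $p^-/q^-$ lie in $(-1,0)$.*

By (2.3) and (i), the frequencies of growing modes are the zeros in $\operatorname{Im}\omega>0$ of
$$D(\omega)=\sigma_a(X^-Y^+-X^+Y^-)+\epsilon X^-X^+,$$
with everything evaluated at $r=a$. When $X^\pm(a)\ne0$, put
$$G=\frac{Y^+}{X^+}-\frac{Y^-}{X^-}=\frac1{H_a}\Big(\frac{p^+-q^+}{p^++q^+}+\frac{q^--p^-}{q^-+p^-}\Big)\quad\text{at } r=a. \tag{2.6}$$
The equation $D=0$ then becomes
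$$\omega=m\Omega_a-\epsilon/G(\omega). \tag{2.7}$$

For real $|\omega|>1$, part (ii) gives $X^+(a)\neq0$. It also gives $\omega\operatorname{Im}G>0$ provided $X^-(a)\ne0$. Hence $D(\omega)\ne0$ for such $\omega$ if $\sigma_a\neq0$, and in particular $D\not\equiv0$.

We shall see that $G\approx2/H_a$ for large $m$, and so we set
$$c_m=m\Omega_a-\tfrac12\epsilon H_a .$$

**Outline of the proof.** Section 3 derives an energy identity, which gives uniqueness for subsonic patches. Section 4 finds a root of (2.7) near $c_m$ for large $m$ and completes the proof of Theorem 1. Section 5 shows that wavenumbers $m\ge4/R$ grow too slowly to determine $\Gamma$. Section 6 treats $m\le4/R$ and completes the proof of Theorem 2. There we compute the small imaginary part of the root separately from its real part, and optimize over $m$ as a continuous variable. This technique was used in [2] for the resonances of a gas bubble. Section 7 proves Theorem 3 by Grenier's method [5]. Section 8 is an appendix on the steady vortex, Hankel functions and the solutions $\Psi^\pm$.

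## 3. Derivation of an energy identity

Let $B=h+\Omega Y$ and $F=r\Omega h+HY/r$. On each side of $a$, (2.1) and (2.2) give
$$mB=\omega Y-QX,\qquad X'=\omega rh-mF,\qquad B'=-\frac{\omega X}{rH}+QF .$$
Therefore
$$(\bar XB)'=\bar\omega r\bar hB-\omega\bar FY-\frac{\omega|X|^2}{rH}+2Q\operatorname{Re}(\bar XF).$$
The imaginary part of this is
$$\operatorname{Im}(\bar XB)'=-(\operatorname{Im}\omega)\,\mathcal E,\qquad \mathcal E=r|B|^2+\frac{H-r^2\Omega^2}{r}|Y|^2+\frac{|X|^2}{rH}. \tag{3.1}$$

**Lemma 5.** *The bound*
$$\mathcal E\ge c\,|\Psi|^2/r \tag{3.2}$$
*holds for all $m$ and $\omega$ if the patch is subsonic, with $c$ uniform for small $|\epsilon|$. For an arbitrary fixed patch and fixed $K$, it holds when $|\sigma_a|\le K$ and $m$ is large.*

*Proof.* The first assertion is immediate. For the second, only a bounded interval of $r$ needs attention, because $r\Omega\to0$. We have $|\omega/m|^2\ge R^2-C/m\ge\Omega^2-C/m$. Hence
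$$|B|^2\ge\Big(1-\frac1m\Big)\frac{|\omega|^2}{m^2}|Y|^2-\frac{Q^2}{m}|X|^2\ge\Big(\Omega^2-\frac Cm\Big)|Y|^2-\frac Cm|X|^2 .$$
Insert this in (3.1). ∎

Suppose that (3.2) holds and $\operatorname{Im}\omega>0$. Integrating (3.1) over $(0,a)$ and over $(a,\infty)$ shows that $X^\pm(a)\ne0$. Let $\Psi$ denote the function that is a multiple of $\Psi^\pm$ on each side and has $X(a)=1$. Since $m[B]=\omega G+\epsilon$, we obtain
$$\operatorname{Im}(\omega G)=m\operatorname{Im}\omega\int_0^\infty\mathcal E\,dr. \tag{3.3}$$

Suppose in addition that $(\sigma_a-i\tau)G=-\epsilon$ for some real $\tau$. Then
$$\operatorname{Im}(\omega G)=\big(m|\epsilon|R\operatorname{Im}\omega-\epsilon\tau\operatorname{Re}\omega\big)\,|G|^2/\epsilon^2 .$$
Consequently
$$\int_0^\infty\mathcal E\,dr\le\frac R{|\epsilon|}|G|^2\quad\text{if }\epsilon\tau\operatorname{Re}\omega\ge0,\qquad\text{with equality if }\tau=0. \tag{3.4}$$

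**Lemma 6.** *A subsonic patch has at most one growing mode for each $m$.*

*Proof.* By (3.3), the holomorphic function
$$T(\omega)=m\Omega_a-\frac{m|\epsilon|R}{\omega G(\omega)+\epsilon}$$
maps the upper half-plane into itself. Since $|\epsilon|R=\epsilon\Omega_a$, the equation $T(\omega)=\omega$ is equivalent there to $D(\omega)=0$. As $D\not\equiv0$, $T$ is not the identity. By the Schwarz lemma it has at most one fixed point. The corresponding mode is a multiple of $\Psi$. ∎

## 4. Location of the roots for large $m$

We treat two regimes together:

- (I) $\epsilon$ is fixed and $m$ is sufficiently large;
- (II) $|\epsilon|$ is sufficiently small and $m\ge4/R$.

Let $d=\frac14\min(1,|\epsilon|H_a)$, and let $\mathcal R$ be the rectangle
$$|\operatorname{Re}\omega-c_m|\le d,\qquad 0\le\operatorname{Im}\omega\le2 .$$
In both regimes (3.2) holds on $\mathcal R$. There we also have $(\operatorname{sgn}\epsilon)\operatorname{Re}\omega>1$, $0<|\sigma_a|\le C$ and $|\omega|\le Cm$.

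**Lemma 7.** *Let $\omega\in\mathcal R$ with $\operatorname{Im}\omega>0$, and suppose that $\int\mathcal E\,dr\le C(1+|G|^2)$. Then $|\Psi(a\pm)|\le C$ and $G=2/H_a+O(m^{-1/2})$.*

*Proof.* Put $S=|\Psi(a+)|+|\Psi(a-)|$. Then $1+|G|\le CS$, so (3.2) gives $\int|\Psi|^2dr/r\le CS^2$. Since $\Omega$ is Lipschitz, $|\sigma|\le C(1+m|r-a|)$. By (2.5),
$$\|W\|\le C(1+r)\big(1+m(r-a)^2\big).$$
Integrating (2.4) yields
$$q(a+)=-\int_a^\infty\Big(\frac ar\Big)^m(W\Psi)_2\,dr,\qquad p(a-)=\int_0^a\Big(\frac ra\Big)^m(W\Psi)_1\,dr .$$
We have $\int_0^\infty\min(r/a,a/r)^{2m}\|W\|^2\,r\,dr=O(1/m)$. The Cauchy–Schwarz inequality therefore gives
$$|q(a+)|+|p(a-)|\le CSm^{-1/2}.$$
On both sides of $a$ we have $p+q=2/\sqrt{H_a}$. It follows that $S\le C$, and (2.6) gives the claim. ∎

**Proposition 8.** *In regimes (I) and (II), $D$ has exactly one zero $\omega_m$ in $\mathcal R$. It satisfies $\operatorname{Im}\omega_m>0$ and $\omega_m=c_m+O(|\epsilon|m^{-1/2})$.*

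*Proof.* For $0\le\tau\le1$, let $D_\tau$ be $D$ with the explicit factor $\sigma_a$ replaced by $\sigma_a-i\tau$. We show that $D_\tau$ has no zero on $\partial\mathcal R$.

On the bottom edge $X^+(a)\ne0$. If $X^-(a)=0$, then $D_\tau=-(\sigma_a-i\tau)X^+Y^-\neq0$. Otherwise a zero of $D_\tau$ gives $G=-\epsilon/(\sigma_a-i\tau)$, and so $\epsilon\operatorname{Im}G\le0$. This contradicts Lemma 4(ii).

At a zero with $\operatorname{Im}\omega>0$, (3.4) holds and $R/|\epsilon|\le\frac12$. Lemma 7 then gives
$$\omega=m\Omega_a+i\tau-\epsilon/G=c_m+i\tau+O(|\epsilon|m^{-1/2}). \tag{4.1}$$
The error is less than $d$, so there is no zero on the other three edges. By the argument principle, $D_0$ and $D_1$ have the same number of zeros in $\mathcal R$.

By (4.1), the zeros of $D_1$ lie in the disc $|\omega-c_m-i|<d$. On its closure $\operatorname{Im}\omega\ge\frac12$, so (3.3) gives $\int\mathcal E\,dr\le C|G|$, and Lemma 7 applies again. Thus
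$$\sigma_a-i+\epsilon/G=\omega-c_m-i+O(|\epsilon|m^{-1/2})$$
on the closed disc. By Rouché's theorem, $D_1$ has exactly one zero. ∎

Theorem 1 follows from Proposition 8 and Lemma 6.

## 5. Analysis of the case $m\ge4/R$

In this section and the next, $|\epsilon|$ is small. The patch is then subsonic. We write $\gamma_m$ for the growth rate of the unique growing mode with wavenumber $m$, when that mode exists.

**Lemma 9.** *If $m\ge4/R$, then $0<\gamma_m\le R^{0.7m}\le R^{2.8/R}$.*

*Proof.* The mode is the one found in Proposition 8. By (3.4) and Lemma 7,
$$c\le\int_0^\infty\mathcal E\,dr\le C,\qquad|\Psi(a\pm)|\le C .$$
Also $|\omega|\le2mR$ and $|\sigma|\le3mR$.

Put $L=R^{-3/4}$. For $r\le L$, (2.5) gives $r\|W\|\le CR^{1/2}m$. Hence $Z=|p|^2-|q|^2$ satisfies
$$rZ'\le-\lambda|\Psi|^2,\qquad\lambda=1.9\,m, \tag{5.1}$$
on $(0,a)$ and on $(a,L)$. Since $|Z|\le|\Psi|^2$, both $r^\lambda Z$ and $r^{-\lambda}Z$ are nonincreasing on $(a,L)$.

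By (3.2) there is $r_2\in[L/2,L]$ with $|\Psi(r_2)|\le C$. For $\sqrt L\le r\le2\sqrt L$ we obtain
$$-C(r/r_2)^\lambda\le Z(r)\le C(a/r)^\lambda .$$
As $\frac38\cdot1.9>0.7$, this gives $|Z|\le R^{0.7m}$ on that interval. Integrating (5.1) over it, we find a point $r_1$ in it with $|\Psi(r_1)|^2\le R^{0.7m}$.

Integrating (5.1) over $(0,a)$ and $(a,r_1)$ gives $\int_0^{r_1}|\Psi|^2dr/r\le C/m$. For $r\le L$ we have $|B|\le CR|\Psi|$, and hence $\mathcal E\le C|\Psi|^2/r$. It follows that $\int_{r_1}^\infty\mathcal E\,dr\ge c/2$. Finally, by (3.1),
$$\gamma_m\int_{r_1}^\infty\mathcal E\,dr=\operatorname{Im}(\bar XB)(r_1)\le CR\,|\Psi(r_1)|^2 .\qquad∎$$

## 6. Analysis of the case $m\le4/R$

**Lemma 10.** *A growing mode with $m\le4/R$ satisfies $|\omega-m\Omega_a|\le C|\epsilon|^{1/2}$.*

*Proof.* By (2.7) and (3.4), $\int\mathcal E\,dr=|\epsilon|R/|\sigma_a|^2$. On $[a,a+1]$ we have $|X|\le C\mathcal E^{1/2}$, and (2.1) gives $|X'|\le C(m+|\sigma_a|)\mathcal E^{1/2}$. Therefore
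$$1=|X(a)|^2\le\int_a^{a+1}\big(|X|^2+2|X||X'|\big)\,dr\le C(m+|\sigma_a|)\frac{|\epsilon|R}{|\sigma_a|^2}.$$
Now use $mR\le4$. ∎

By (2.6) and Lemma 4(iii), there is a constant $m_0$ such that for $m_0\le m\le4/R$ the function $G$ is continuous on $\{|\omega|\le6,\ \operatorname{Im}\omega\ge0\}$, with
$$G=2+O(R+1/m),\qquad|G|\ge1 . \tag{6.1}$$
For each of the finitely many $m<m_0$, Lemma 4(iv) shows that $G(0)$ tends to a finite limit greater than $2$. So $G$ is continuous, with $|G|\ge1$, on a half-disc $|\omega|\le\delta_0$ that does not depend on $\epsilon$.

On these sets consider the harmonic function
$$v(\omega)=-\operatorname{Im}(\epsilon/G).$$
By Lemma 4(ii), it vanishes at real points of $[-1,1]$. By (2.7), a growing mode has $\gamma_m=v(\omega)$.

Suppose that the upper half-disc of radius $\delta>\gamma_m$ centred at $\operatorname{Re}\omega$ lies in the domain of $v$. The harmonic measure of its arc, seen from $\omega$, is $\frac4\pi\arctan(\gamma_m/\delta)$. Hence, for every constant $b$,
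$$|\gamma_m-b|\le\sup_{\text{diameter}}|v-b|+\frac{4\gamma_m}{\pi\delta}\sup_{\text{half-disc}}|v-b| . \tag{6.2}$$

**Lemma 11.** *There is no growing mode with $m\le1/(2R)$.*

*Proof.* Apply (6.2) with $b=0$. Take $\delta=\frac14$ if $m\ge m_0$, and $\delta=\frac12\min(\delta_0,\frac12)$ otherwise. By Lemma 10, the half-disc is admissible and its diameter lies in $(-1,1)$. Since $|v|\le|\epsilon|$, we get $\gamma_m\le C|\epsilon|\gamma_m$, which is impossible for small $|\epsilon|$. ∎

For real $|\nu|>1$ define
$$\Theta_m(\nu)=\frac{|\epsilon|}4\,\frac{\nu-1}{\nu+1}\Big(\frac{e^2a^2(\nu^2-1)}{4m^2}\Big)^m .$$

**Lemma 12.** *Let $1/(2R)<m\le4/R$ and $\delta=R^{3/2}$.*

*(a) If $|c_m|\le1-2\delta$, there is no growing mode. If $|c_m|\ge1+2\delta$, there is one.*

*(b) If $|c_m|\ge1+R^{1/4}$, then $\gamma_m=(1+O(R^{1/4}))\,\Theta_m(c_m)$.*

*(c) If $|c_m|<1+R^{1/4}$ and a growing mode exists, then $\gamma_m\le R^{2.2/R}$.*

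*Proof.* In this range (6.1) reads $G=2+O(R)$. So $v=O(R^2)$, and by Lemma 10 and (2.7) every growing mode has $\omega=c_m+O(R^2)$.

Let $\nu$ be real, with $1<|\nu|\le6$ and $\epsilon\nu>0$. By Lemma 4(iii), $X^+(a)=\frac12+O(R)$. Lemma 4(ii), the estimate (8.3) and Stirling's formula then give
$$v(\nu)=\frac{\epsilon\operatorname{Im}G}{|G|^2}=(1+O(R))\,\frac{|\epsilon|}4\cdot\frac{2\pi m\,k^2}{(\nu+1)^2}\,\frac{(|k|a/2)^{2m}}{(m!)^2}=(1+O(R))\,\Theta_m(\nu). \tag{6.3}$$
For $b=O(R^2)$, inequality (6.2) becomes
$$|\gamma_m-b|\le\sup_{|\nu-c_m|\le2\delta}|v(\nu)-b|+CR^{1/2}\gamma_m . \tag{6.4}$$

(a) The first statement is (6.4) with $b=0$. For the second, consider
$$f(\omega)=\omega-m\Omega_a+\epsilon/G=\omega-c_m+O(R^2)$$
on the rectangle $|\operatorname{Re}\omega-c_m|\le\delta$, $0\le\operatorname{Im}\omega\le\delta$. The real part of $f$ has opposite signs on the two vertical sides. Its imaginary part is positive on the top, and equals $-v<0$ on the bottom. By the Poincaré–Miranda theorem, $f$ has a zero in the interior.

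(b) On $|\nu-c_m|\le2\delta$, the function $\log\Theta_m$ varies by $O(m\delta R^{-1/4})=O(R^{1/4})$. Take $b=\Theta_m(c_m)$ in (6.4).

(c) By (a), $m=(1+o(1))/R$. At the points $\nu$ in (6.4) where $v\neq0$, we have $0<\nu^2-1\le3R^{1/4}$. Hence
$$\Theta_m(\nu)\le C(3R^{1/4})^{m-1}\Big(\frac{ea}{2m}\Big)^{2m}=R^{(9/4+o(1))/R}.$$
Take $b=0$ in (6.4). ∎

The numbers $|c_m|=mR-|\epsilon|H_a/2$ increase in steps of $R>4\delta$. So Lemma 12(a) leaves at most one wavenumber undecided, and that wavenumber lies between the stable and the unstable ones. With Lemmas 6 and 11 and Proposition 8, this proves Theorem 2(a).

### 6.1. Maximizing $\gamma_m$ over $m$ and determination of $\Gamma$

Consider the wavenumbers in Lemma 12(b), and put
$$\mu=mR\in[1+R^{1/4},4],\qquad\Lambda=2\log\frac2{eaR}.$$
Since $|c_m|=\mu-R/(2\alpha)+O(R^2)$, we have
$$m\log(c_m^2-1)=m\log(\mu^2-1)-\frac{\mu^2}{\alpha(\mu^2-1)}+O(R^{1/2}).$$
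Therefore, uniformly in these $m$,
$$\gamma_m=(1+o(1))\,\frac{|\epsilon|}4\exp\Big(g(\mu)-\frac{\varphi(\mu)}R\Big), \tag{6.5}$$
where
$$\varphi(\mu)=\mu\big(\Lambda-\log(1-\mu^{-2})\big),\qquad g(\mu)=(\operatorname{sgn}\epsilon)\log\frac{\mu-1}{\mu+1}-\frac{\mu^2}{\alpha(\mu^2-1)} .$$

With $z=1/(\mu^2-1)$, we compute
$$\varphi'=\Lambda+\log(1+z)-2z,\qquad\varphi''=2\mu z^2\Big(2-\frac1{1+z}\Big)\ge c>0 .$$
So $\varphi$ is least where $z=y$, that is, at $\mu_0=\sqrt{1+1/y}$. Here $y\sim\log(1/R)$, so $\mu_0$ lies well inside the range of $\mu$. At this point
$$\varphi(\mu_0)=2\sqrt{y(1+y)},\qquad g(\mu_0)=-(\operatorname{sgn}\epsilon)\log(4y)-\frac{1+y}\alpha+o(1). \tag{6.6}$$

If $|\mu-\mu_0|\ge R^{1/3}$, then $(\varphi(\mu)-\varphi(\mu_0))/R\ge cR^{-1/3}$, whereas $g(\mu)-g(\mu_0)\le C\log(1/R)$. Such wavenumbers do not give the maximum.

If $|\mu-\mu_0|\le R^{1/3}$, then $g(\mu)=g(\mu_0)+O(y^2R^{1/3})$ and $\varphi(\mu)\ge\varphi(\mu_0)$. For the integer $m$ nearest to $\mu_0/R$ we also have $(\varphi(\mu)-\varphi(\mu_0))/R=O(y^2R)=o(1)$.

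It follows from (6.5) and (6.6) that the maximum of $\gamma_m$ over these wavenumbers is the right side of (1.5). This has size $R^{(2+o(1))/R}$. By Lemmas 9 and 12(c), every other wavenumber has a smaller growth rate. This proves (1.5) and locates the maximizer.

Finally,
$$2\sqrt{y(1+y)}=2y+1+o(1)=\Lambda+\log\log(1/R)+1+o(1),$$
which gives (1.6). Theorem 2 is proved. ∎

## 7. Smooth vortices: proof of Theorem 3

### 7.1. Persistence of the growing mode

Let $Q_j$ be smooth and monotone, and equal to (1.3) for $|r-a|\ge1/j$. By the uniform bounds and the uniqueness in Lemma 14, the corresponding $\Omega_j$, $H_j$ and $H_j'$ converge uniformly to those of the patch.

The integral equations of §8.3 define $\Psi_j^-$ on $(0,a/2]$ and $\Psi_j^+$ on $[2a,\infty)$. By dominated convergence, these converge locally uniformly in $\operatorname{Im}\omega>0$.

To continue them across $[a/2,2a]$, eliminate $Y=(mh+Q_jX)/\sigma$ from (2.1). The resulting system for $(X,h)$ does not contain $Q_j'$. Since $|\sigma|\ge\operatorname{Im}\omega$, its coefficients converge in $L^1$. Hence $m(X_j^-h_j^+-X_j^+h_j^-)(a)$ converges locally uniformly in $\omega$ to $D\not\equiv0$. The zeros of this function are frequencies of growing modes, so Hurwitz's theorem gives the first assertion of Theorem 3.

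### 7.2. Nonlinear instability

Fix the smooth vortex just obtained. Write the equation for a perturbation $w=(\mathbf u,h)$ as
$$\partial_tw=\mathcal Lw+\mathcal N(w,w).$$
The bilinear map $\mathcal N$ preserves $H^\infty=\bigcap_sH^s$ and adds wavenumbers.

**Lemma 13.** *Growing modes belong to $H^\infty$. Suppose that $n\in\mathbb Z$ and $\operatorname{Im}\omega>0$, and that there is no growing mode with wavenumber $n$ and frequency $\omega$. Then $-i\omega-\mathcal L$ is bijective on the $H^\infty$ fields of wavenumber $n$.*

*Proof.* With $\sigma=\omega-n\Omega$, the equation $(-i\omega-\mathcal L)w=(\mathbf f_1,f_2)$ is
$$(-i\sigma+M)\mathbf u+\nabla h=\mathbf f_1,\qquad-i\sigma h+\operatorname{div}(H\mathbf u)=f_2,$$
where $M\mathbf u=(1+2\Omega)\mathbf u^\perp+(\mathbf u\cdot\nabla\Omega)\mathbf x^\perp$. We have $M^2=-\Phi$ and $|\Phi-\sigma^2|\ge(\operatorname{Im}\omega)^2$. So
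$$H\mathbf u=\rho\,(i\sigma+M)(\nabla h-\mathbf f_1),\qquad\rho=\frac H{\Phi-\sigma^2}.$$
On functions of wavenumber $n$,
$$\operatorname{div}(\rho M\nabla h)=\nabla\big(\rho(1+2\Omega)\big)\cdot\nabla^\perp h+in\rho\,\nabla\Omega\cdot\nabla h,$$
which is of first order. After division by $i\sigma\rho$, the second equation therefore becomes
$$(\Delta+\omega^2-1)h+\mathbf b\cdot\nabla h+b_0h=f .$$
Here $f\in H^\infty$ vanishes when $(\mathbf f_1,f_2)$ does. The coefficients $\mathbf b$ and $b_0$ are smooth and rotationally symmetric, and they decay with all their derivatives.

Since $\omega^2-1\notin[0,\infty)$, the left side is a compact perturbation of an isomorphism $H^{s+2}\to H^s$. Elliptic regularity and the Fredholm alternative, on the subspace of wavenumber $n$, give both claims. ∎

By the $L^2$ energy estimate for $\mathcal L$, all growth rates are bounded. Let $\gamma_*>0$ be their supremum over wavenumbers in $m\mathbb Z$. Choose a growing mode $w_1$ with wavenumber $n\in m\mathbb Z$ and frequency $\nu+i\gamma$, where $\gamma>\gamma_*/2$. By §2, $n\ne0$.

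For small $\delta>0$ put $\vartheta=\delta e^{\gamma t}$ and
$$w^N=\sum_{j=1}^N\vartheta^j\sum_{|l|\le j}e^{-il\nu t}w_{j,l}.$$
Here $w_{1,1}=w_1$, $w_{1,-1}=\bar w_1$ and $w_{1,0}=0$. For $j\ge2$, the field $w_{j,l}$ has wavenumber $ln$ and solves
$$(j\gamma-il\nu-\mathcal L)\,w_{j,l}=\sum_{j',\,l'}\mathcal N(w_{j',l'},\,w_{j-j',\,l-l'}).$$
Since $j\gamma>\gamma_*$, Lemma 13 gives a unique solution in $H^\infty$. Thus $w^N$ is real. For $\vartheta\le1$ it satisfies the equation up to an error $O(\vartheta^{N+1})$ in $H^3$.

Let $w$ be the exact solution with $w(0)=w^N(0)$. It is invariant under rotation by $2\pi/m$. System (1.1) is symmetrizable hyperbolic while the depth is bounded below. By [7, Ch. 2], $w$ remains smooth as long as its $H^3$ norm is small.

Let $\mathcal D(t)$ be the $H^3$ norm of $w-w^N$, weighted with the symmetrizer. The standard energy estimate [7, Ch. 2] gives
$$\mathcal D'\le C_0\mathcal D+C_N\vartheta^{N+1}$$
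as long as $\mathcal D$ and $\|w^N\|_{H^4}$ stay below a fixed small constant. The constant $C_0$ does not depend on $N$.

Choose $N$ with $(N+1)\gamma>C_0$. Gronwall's inequality and a continuity argument give $\mathcal D\le C_N'\vartheta^{N+1}$ until $\vartheta$ reaches a small value $\vartheta_1$ that does not depend on $\delta$. At that time, the component of $w$ with wavenumber $n$ has $L^2$ norm at least
$$\eta=\vartheta_1\|w_1\|_{L^2}-C\vartheta_1^2>0 .$$
Since $\|w(0)\|_{H^s}\le C_s\delta$ for every $s$, Theorem 3 follows. ∎

## 8. Appendix: the steady vortex, Hankel functions and the solutions $\Psi^\pm$

### 8.1. The steady vortex

**Lemma 14.** *Let $Q$ be monotone, equal to $1+\epsilon$ for $r<a/2$ and to $1$ for $r>2a$. Then (1.2) has exactly one solution with $\Omega$ Lipschitz and $1+2\Omega>0$. It satisfies $0\le\Omega/\epsilon\le\frac12$, the depth $H$ lies between $1$ and $1/(1+\epsilon)$, and*
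$$|\Omega|+|\Omega'|+|H-1|+|H'|\le C|\epsilon|e^{-r/2}. \tag{8.1}$$
*The constant is independent of $Q$ and locally uniform in $\epsilon>-1$. If $Q$ is smooth, then $(\mathbf U,H-1)$ is smooth and all its derivatives decay exponentially. For a patch, $\max|\Omega|=R>0$ and $R=\alpha|\epsilon|+O(\epsilon^2)$.*

*Proof.* With $s=r^2/2$ and $\psi=r^2\Omega$, the equations in (1.2) become
$$H=\frac{1+\psi_s}Q,\qquad\Big(\frac{1+\psi_s}Q\Big)_s=\frac\psi{2s}+\frac{\psi^2}{4s^2}.$$
The right side of the second equation is increasing in $\psi>-s$. Since $Q$ is monotone, the functions $0$ and $\int_0^s(Q-1)\,ds$ are an ordered pair of sub- and supersolutions. Their order depends on the sign of $\epsilon$. Solve on $[1/j,j]$ with zero boundary values and let $j\to\infty$. This gives a bounded solution $\psi$ with $0\le\Omega/\epsilon\le\frac12$.

The depth $H$ is then monotone. It tends to $1$, because $\psi$ is bounded and $\psi_s=H-1$ for large $s$. Also $H(0)=(1+2\Omega(0))/(1+\epsilon)$. These facts give the bounds on $H$.

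The difference $\zeta$ of two solutions satisfies $(\zeta_s/Q)_s=b\zeta$ with $b>0$, together with $\zeta(0)=0$ and $\zeta_s(\infty)=0$. Hence $\zeta=0$.

Where $Q$ is constant, (1.2) gives
$$\Omega''+3\Omega'/r=Q(1+\Omega)\Omega .$$
The left side is the radial Laplacian $\Delta_4$ of $\mathbb R^4$, so $\Omega$ is smooth at the origin. Since $1+\Omega>\frac12$, comparison with $e^{-r/\sqrt2}$ gives exponential decay. Together with (1.2), this proves (8.1) and the decay of the higher derivatives.

For a patch, $|\Omega|$ is subharmonic in $\mathbb R^4$ off the sphere $r=a$. It is therefore largest on that sphere, and it does not vanish identically because $\epsilon\neq0$. Moreover $[r\Omega']=-\epsilon H_a$, so
$$(1-\Delta_4)\Omega=\epsilon H_a\,a^{-1}\delta_{r=a}+O_{L^\infty}(\epsilon^2).$$
The operator $(1-\Delta_4)^{-1}$ is bounded on $L^\infty$. It maps $a^{-1}\delta_{r=a}$ to $aI_1(\min(r,a))K_1(\max(r,a))/r$. Hence $\Omega_a=\alpha\epsilon+O(\epsilon^2)$. ∎

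### 8.2. Hankel functions

We use the standard recurrences, Wronskians and limiting forms [6], and two classical facts. First, $\mathcal H_n(z)$ has no zeros with $0\le\arg z\le\pi$ [13, §15.7]. Second, $|\mathcal H_n(x)|$ decreases for $x>0$, by Nicholson's formula [13, §13.73].

**Lemma 15.** *For $0\le\arg z\le\pi$, the function $r\mapsto|\mathcal H_n(zr)|$ is nonincreasing. Moreover,*
$$|\mathcal H_n(z)/\mathcal H_{n+1}(z)|\le|z|/n\qquad(n\ge1), \tag{8.2}$$
$$\mathcal H_n(z)=-\frac i\pi(n-1)!\Big(\frac2z\Big)^ne^{\varrho},\qquad|\varrho|\le\frac{|z|^2}{2(n-1)}\qquad(n\ge2). \tag{8.3}$$

*Proof.* The function $z\mathcal H_n'/\mathcal H_n-iz$ is holomorphic and bounded in the upper half-plane. On the real axis its real part is nonpositive, by Nicholson's formula and the identity $\mathcal H_n(xe^{i\pi})=(-1)^{n+1}\overline{\mathcal H_n(x)}$. The maximum principle gives $\operatorname{Re}(z\mathcal H_n'/\mathcal H_n)\le0$, which is the first claim.

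The recurrence $z\mathcal H_{n+1}/\mathcal H_n=n-z\mathcal H_n'/\mathcal H_n$ now gives (8.2). To obtain (8.3), integrate $(\log z^n\mathcal H_n)'=\mathcal H_{n-1}/\mathcal H_n$ from $0$ and use (8.2). ∎

### 8.3. Proof of Lemma 4

*The interior solution.* Set $\Psi^-=(r/a)^mf$, where $f=(f_1,f_2)$ solves the Volterra system
$$f_1(r)=\int_0^r\Big(\frac sr\Big)^{2m}(Wf)_1\,ds,\qquad f_2(r)=1+\int_0^r(Wf)_2\,ds .$$
The Neumann series gives an entire dependence on $\omega$, and
$$|f-(0,1)|\le C\Big(\exp\Big(C\int_0^a\|W\|\,ds\Big)-1\Big).$$
Under the hypotheses of (iii), $\int_0^a\|W\|\,ds=O(R+1/m)$.

*The exterior solution.* Let $W_0$ be $W$ for the fluid at rest, so that $A_\pm=\omega\pm1$. By the Bessel recurrences, that system has the solution $p_0\,(1,\rho_0)$, where
$$p_0=r\mathcal H_{m+1}(kr),\qquad\rho_0=-\frac{\omega-1}{\omega+1}\,\frac{\mathcal H_{m-1}(kr)}{\mathcal H_{m+1}(kr)}. \tag{8.4}$$
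Lemma 15 gives
$$\Big|\frac{p_0(s)}{p_0(r)}\Big|\le\frac sr\quad(s\ge r),\qquad|\rho_0|\le\frac{|\omega-1|^2r^2}{m(m-1)}\quad(m\ge2).$$
For $m\ge2$, both $\rho_0$ and $p_0(s)/p_0(r)$ extend continuously to $\omega=\pm1$. For $m=1$, $\rho_0$ is bounded on $r\ge a$, locally uniformly in $\omega\ne\pm1$.

Put
$$\Psi^+=\frac{p_0(r)}{p_0(a)}\,V\binom\xi\chi,\qquad V=\begin{pmatrix}1&0\\\rho_0&1\end{pmatrix},\qquad\binom{g_1}{g_2}=V^{-1}(W-W_0)V\binom\xi\chi .$$
Then (2.4) becomes
$$\xi'=-\frac{(\omega+1)^2r}{2m}\chi+g_1,\qquad(p_0^2\chi)'=p_0^2g_2 .$$
We solve this from infinity:
$$\chi(r)=-\int_r^\infty\frac{p_0(s)^2}{p_0(r)^2}\,g_2\,ds,\qquad\xi(r)=1+\int_r^\infty\Big(\frac{(\omega+1)^2s}{2m}\chi-g_1\Big)ds .$$
Substitute the first equation into the second. The result is a Volterra system whose kernel is at most $Cs^8\|W(s)-W_0(s)\|$. For bounded $\omega$, the constant is uniform in $m\ge2$. By (2.4) and (8.1),
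$$\|W-W_0\|\le C|\epsilon|(1+m|\epsilon|)\,re^{-r/2}.$$
The Neumann series therefore converges, with the stated dependence on $\omega$, and $(\xi,\chi)\to(1,0)$ exponentially as $r\to\infty$. If $m|\epsilon|\le C$, then $(\xi,\chi)=(1,0)+O(R)$. With the bound on $\rho_0$, this proves (iii).

*Part (i).* For $\operatorname{Im}\omega>0$ we have $\operatorname{Im}k>0$, so $\Psi^+$ decays exponentially. Wronskians of (2.4) are constant. A solution independent of $\Psi^+$ therefore grows exponentially, and one independent of $\Psi^-$ is at least $cr^{-m}$ in size near $0$. Neither gives a velocity in $L^2$.

*Part (ii).* For real $\omega$ the system is real and traceless. So $\operatorname{Im}(\bar XY)=\frac12\operatorname{Im}(\bar qp)$ is constant, and we may evaluate it at infinity. It vanishes for $|\omega|<1$ by decay, and at $\omega=\pm1$ by continuity. For $\omega>1$, use (8.4) and the identity
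$$\operatorname{Im}\big(\overline{\mathcal H_{m-1}(x)}\,\mathcal H_{m+1}(x)\big)=-\frac{4m}{\pi x^2}\qquad(x>0).$$
For $\omega<-1$ we have $k<0$, and the reflection formula in §8.2 reverses the sign.

*Part (iv).* The convergence follows from the two Volterra systems. At $\epsilon=0$ the exterior solution is (8.4), and the interior solution is a multiple of the same expression with $J_n$ in place of $\mathcal H_n$. At $\omega=0$, where $k=i$, this gives
$$\frac{q^+}{p^+}=-\frac{K_{m-1}(a)}{K_{m+1}(a)},\qquad\frac{p^-}{q^-}=-\frac{I_{m+1}(a)}{I_{m-1}(a)} .$$
Both ratios lie in $(-1,0)$. ∎
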